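\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Mom}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\kk}{\kappa}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}_1}
\numberwithin{equation}{section}

\title[The sharp threshold for conditioned Gibbs measures]
{The sharp threshold for Gibbs measures\\ conditioned on mass and momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

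\begin{document}

\begin{abstract}
We prove that the Gibbs measure for the focusing quintic nonlinear Schr\"odinger equation on the circle, conditioned on mass $a$ and momentum $b$, exists if and only if
\[ a\le \|Q\|_{L^2(\R)}^2=\tfrac{\sqrt3}{2}\pi, \]
whatever the value of $b$. This confirms a conjecture of Oh and Quastel and settles the endpoint. Each of these measures is invariant under the flow, which is almost surely global. At the threshold, the probability that $\|u\|_{L^\infty}^2>\ld$ is asymptotic to a constant times $\ld^4e^{-\ld/\sqrt3}$, and we identify the constant. The proofs rest on an exact representation of the conditioned loop in terms of a one-dimensional Brownian bridge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the focusing nonlinear Schr\"odinger equation (NLS) on $\T=\R/\mathbb Z$:
\begin{equation}\label{NLS}
iu_t+u_{xx}=-|u|^{p-2}u, \qquad p>2.
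\end{equation}
Smooth solutions conserve the Hamiltonian $\frac12\int|u_x|^2-\frac1p\int|u|^p$, the mass $M(u)=\int|u|^2$, and the momentum $\Mom(u)=i\int u\bar u_x$. Let $P$ be the Wiener measure, that is, the law of
\[
u(x)=\sum_{n\in\mathbb Z}\frac{g_n}{\sqrt{1+4\pi^2n^2}}e^{2\pi inx},
\]
where $\operatorname{Re}g_n$ and $\operatorname{Im}g_n$ are independent standard Gaussian variables. Under $P$, the momentum is the almost sure limit of $\sum_{|n|\le K}2\pi n|\hat u_n|^2$, and it equals the L\'evy area of the loop $u$. We regard $P$ as a measure on $\mathcal X=C(\T)\cap H^s(\T)$, with any fixed $0<s<\frac12$.

Lebowitz-Rose-Speer \cite{LRS} introduced the Gibbs measures with a mass cutoff,
\begin{equation}\label{cutoff}
d\rho_a=Z^{-1}\ind_{\{M(u)\le a\}}e^{\frac1p\int|u|^p}dP,
\end{equation}
and Bourgain \cite{B2} proved their invariance for $p<6$, and for $p=6$ with small $a$. The critical power $p=6$ is governed by the ground state $Q(x)=3^{1/4}\operatorname{sech}^{1/2}(2x)$, which solves $Q''-Q+Q^5=0$. Its mass is
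\[ a_*=\|Q\|_{L^2(\R)}^2=\tfrac{\sqrt3}{2}\pi .\]
Oh-Sosoe-Tolomeo \cite{OST} completed the analysis begun in \cite{LRS}: for $p=6$, the measure \eqref{cutoff} is normalizable exactly when $a\le a_*$, and it is then invariant.

Since $M$ and $\Mom$ are conserved, finer questions about the dynamics must be asked on their joint level sets. Oh and Quastel \cite{OQ} showed that $(M,\Mom)$ has a continuous density $f$ under $P$, positive on $(0,\infty)\times\R$, and constructed the conditioned Wiener measure
\[
P_{a,b}=\lim_{\eps\to0}P_\eps,\qquad P_\eps=P\big(\,\cdot\,\big|\,M\in A_\eps,\ \Mom\in B_\eps\big),
\]
for every $a>0$ and $b\in\R$. Here $A_\eps\subset(a-\eps,a+\eps)$ and $B_\eps\subset(b-\eps,b+\eps)$ are windows, which for us may be any Borel sets of positive measure. Writing $E_{a,b}$ for the expectation under $P_{a,b}$, set
\[
Z_{a,b}=E_{a,b}\big[e^{\frac1p\int|u|^p}\big],\qquad
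d\mu_{a,b}=Z_{a,b}^{-1}e^{\frac1p\int|u|^p}dP_{a,b},\qquad
d\mu_\eps=Z_\eps^{-1}e^{\frac1p\int|u|^p}dP_\eps .
\]
The main theorem of \cite{OQ} constructs $\mu_{a,b}$ in the focusing case for $p<6$, and for $p=6$ when $a$ is sufficiently small. It is conjectured in \cite[Remark 1.2]{OQ} that the true threshold is the ground state mass. The question was raised again in \cite[Remark 1.7]{OST}, where normalizability at fixed mass is predicted at the endpoint as well. For other constructions at fixed mass, see \cite{Bre,CFL,DR}.

Results for \eqref{cutoff} do not answer this question. Disintegration gives information only for almost every $(a,b)$, and says nothing about the line $a=a_*$. Our first theorem gives the complete answer.

\begin{maintheorem}\label{thm1}
Let $p>2$, $a>0$, and $b\in\R$.
\begin{itemize}
\item[(i)] $Z_{a,b}<\infty$ if and only if either $p<6$, or $p=6$ and $a\le a_*$.
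\item[(ii)] For $r>0$, we have $E_{a,b}[e^{\frac r6\int|u|^6}]<\infty$ if and only if $ra^2\le a_*^2$.
\item[(iii)] Let $p=6$. On $(0,a_*]\times\R$, the function $Z_{a,b}$ is continuous and $\mu_{a,b}$ is weakly continuous on $\mathcal X$. If $a\le a_*$ and $A_\eps\subset(0,a_*]$, then $\mu_\eps$ converges weakly to $\mu_{a,b}$.
\end{itemize}
\end{maintheorem}

The condition on $A_\eps$ cannot be dropped: by (i), $Z_\eps=\infty$ as soon as $A_\eps\cap(a_*,\infty)$ has positive measure.

At mass $a_*$, the quintic equation has solutions that blow up in finite time \cite{OgT}. The next theorem shows that, for each value of the momentum, they are not seen by the conditioned measure.

\begin{maintheorem}\label{thm2}
Let $p=6$, $0<a\le a_*$, $b\in\R$, and $0<s<\frac12$. For $\mu_{a,b}$-almost every $u_0$, the solution of \eqref{NLS} is global and satisfies
\[ \|u(t)\|_{H^s}\le C(u_0)\big(\log(2+|t|)\big)^{s}. \]
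If $a<a_*$, the exponent $s$ can be replaced by $s/2$. The measure $\mu_{a,b}$ is invariant under the flow.
\end{maintheorem}

Finally, we determine exactly how likely concentration is at the threshold. Put
\[
\gamma(a,b)=\frac{4\sinh^2(1/2)}{\sqrt{2\pi a}}\,e^{-\frac a2-\frac{b^2}{2a}} .
\]

\begin{maintheorem}\label{thm3}
Let $p=6$ and $L>0$, and write $a=a_*-\delta$. As $\ld\to\infty$,
\[
\mu_{a,b}\big(\|u\|_{L^\infty}^2>\ld\big)
=(1+o(1))\,\frac{2\sqrt3}{9\pi}\,\frac{\gamma(a,b)}{f(a,b)Z_{a,b}}\,
\frac{\ld^4\,e^{-\ld/\sqrt3-\delta\ld^2/6}}{1+\delta\ld/\sqrt3},
\]
uniformly in $b\in\R$ and $0\le\delta\le L/\ld$.
\end{maintheorem}

We end the introduction with three remarks.

\begin{remark}
The closest recent work is that of Zhang-Zhao-Zong \cite{ZZZ} on the cutoff measure \eqref{cutoff}. Refining the soliton coordinates of \cite{OST}, they prove analyticity of the partition function below and along the critical curve, and Gevrey regularity transverse to it. Differentiation in the cutoff corresponds to conditioning on the mass alone, and we claim no priority for normalizability in that special case. They also find the tail of $\int|u|^6$ to logarithmic accuracy. On a concentrated ground state, their rate agrees with the exponent $\ld/\sqrt3$ above. Theorem \ref{thm3} gives the power and the constant as well, at fixed mass and momentum. It also yields exact asymptotics for the cutoff measure; see Remark \ref{REM:cutoff}.
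\end{remark}

\begin{remark}
Our method uses neither the Gagliardo-Nirenberg inequality nor coordinates near the soliton manifold. We parametrize the loop by its accumulated mass $m=\int_0^x|u|^2$ and set $R=|u|^2/2$. Then $R$ is a two-dimensional Bessel process, the prescribed mass becomes its duration, and the potential becomes quadratic:
\[ \frac16\int_\T|u|^6dx=\frac{\kk^2}2\int_0^aR^2dm,\qquad \kk=\frac2{\sqrt3}. \]
The threshold $a_*=\pi/\kk$ is the length of the interval whose first Dirichlet eigenvalue is $\kk^2$. The condition that the circle has length one only pins the endpoint of the Brownian motion driving $R$. This removes the singular conditioning altogether (Proposition \ref{PROP:rep}).

The time change itself is classical. It is the Levi-Civita transformation, used for path integrals in \cite{DK}; see \cite[Chapter XI]{RY} for Bessel processes and \cite{Lu} for time changes of loop measures. Trading a periodic diffusion for its driving noise, at the price of a Jacobian, is in the spirit of the Riccati substitution of Cambronero-McKean \cite{CM}.
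\end{remark}

\begin{remark}
The ergodicity of $\mu_{a,b}$, which motivated \cite{OQ}, is not addressed here. Nor do we claim that the growth rates in Theorem \ref{thm2} are attained.
\end{remark}

\section{Proof of Theorem \ref{thm1}: The threshold for normalizability}

\subsection{The conditioned Wiener measure in the mass variable}

We first need continuity in the parameters.

\begin{lemma}\label{LEM:cont}
The family $P_{a,b}$ is weakly continuous on $\mathcal X$, and $P=\iint P_{a,b}f(a,b)\,da\,db$. Under $P_{a,b}$, the modulus $|u|$ is almost surely not constant. Moreover, locally uniformly in $(a,b)$,
\begin{equation}\label{Hs0}
P_{a,b}(\|u\|_{H^s}>\Lambda)\le Ce^{-c\Lambda^{2/s}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be $u$ with the modes $n=0,1$ removed, and put
\[ \alpha_1=\frac{b-\Mom(v)}{2\pi},\qquad \alpha_0=a-M(v)-\alpha_1 . \]
Let $\theta_0,\theta_1$ be independent uniform angles. Changing variables from $(|\hat u_0|^2,|\hat u_1|^2)$ to $(M,\Mom)$ shows that
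\begin{equation}\label{two}
F\mapsto\frac{1+4\pi^2}{8\pi}E\Big[F\big(v+\sqrt{\alpha_0}e^{i\theta_0}+\sqrt{\alpha_1}e^{i\theta_1+2\pi ix}\big)
\ind_{\{\alpha_0,\alpha_1>0\}}e^{-\frac12\alpha_0-\frac12(1+4\pi^2)\alpha_1}\Big]
\end{equation}
is a density in $(a,b)$ for $P$. Since $\alpha_0$ and $\alpha_1$ have no atoms, \eqref{two} is continuous in $(a,b)$ for bounded continuous $F$. Averaging over $A_\eps\times B_\eps$ identifies it with $f(a,b)E_{a,b}[F]$.

If $|y+c|$ is constant for three distinct points $c$ of a circle, then the function $y$ is constant. Hence, given $v$ and $\theta_1$, at most two values of $\theta_0$ produce a constant modulus.

For \eqref{Hs0}, which is also contained in \cite{OQ}, take $K=c\Lambda^{1/s}$ with $c$ small and $\Lambda$ large. The frequencies $|n|\le K$ contribute at most $\Lambda/2$ to the norm, because the mass is $a$. By \eqref{two}, the law of the other frequencies is at most a constant times their law under $P$. Gaussian concentration then gives the bound $Ce^{-c\Lambda^2K^{2-2s}}$.
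\end{proof}

For a continuous path $W$ with $W(0)=0$, consider the equation
\begin{equation}\label{Bes}
R(m)=R(0)+W(m)+\int_0^m\frac{dm'}{2R(m')},\qquad R>0,
\end{equation}
and put $J=\int_0^a(2R)^{-2}dm$. Let $R^r$ be the solution with $R(0)=r$.

\begin{lemma}\label{LEM:per}
Let $W$ be a Brownian motion or a Brownian bridge on $[0,a]$. Almost surely, $R^r$ exists on $[0,a]$ for all $r>0$, and $r\mapsto R^r(a)-r$ decreases from a positive limit to $W(a)$, with derivative $-(1-e^{-2J})$. In particular, if $W(a)<0$, exactly one solution satisfies $R(a)=R(0)$.
\end{lemma}

\begin{proof}
For Brownian motion, $R^r$ is a two-dimensional Bessel process. All the $R^r$ lie above the solution started at $0$, which is positive at positive times. So they all exist, and $\inf_rR^r(a)>0$. For a bridge, apply this on $[0,a/2]$ and on $[a/2,a]$, where the increments are absolutely continuous with respect to Wiener measure. Differentiating \eqref{Bes} gives $\partial_rR^r(a)=e^{-2J}$. The integral in \eqref{Bes} tends to $0$ as $r\to\infty$.
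\end{proof}

Let $\PP_a$ be the law of the Brownian bridge from $0$ to $-1$ on $[0,a]$, extended to $\R$ by $W(m+a)=W(m)-1$. It is invariant under the shifts $W\mapsto W(m+\cdot)-W(m)$. From now on, $R$ denotes the $a$-periodic solution of \eqref{Bes}. It satisfies
\begin{equation}\label{length}
\int_0^a\frac{dm}{2R}=1 .
\end{equation}
We may therefore define a modulus $|u|$ on $\T$ by $|u(x)|^2=2R(m)$, where $x=\int_0^m(2R)^{-1}$. Then $dm=|u|^2dx$ and $M(u)=a$. Set
\begin{equation}\label{sigma}
\sigma=J-\frac1a=\int_0^a\Big(\frac1{2R}-\frac1a\Big)^2dm,\qquad
\Xi=\frac{\Theta(b/a,\sigma)}{1-e^{-2J}},\qquad
\Theta(\theta,\sigma)=\sum_{n\in\mathbb Z}e^{in\theta-n^2\sigma/2}.
\end{equation}
Note that $\Theta>0$, being $2\pi$ times the heat kernel on $\R/2\pi\mathbb Z$. Finally, let
\[ q(a)=(2\pi a^3)^{-1/2}e^{-1/(2a)} \]
be the density of the time at which Brownian motion first reaches $-1$.

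\begin{proposition}\label{PROP:rep}
For every $a>0$, every $b\in\R$, and every translation invariant Borel function $F\ge0$ of $|u|$,
\begin{equation}\label{rep}
f(a,b)\,E_{a,b}[F]=\gamma(a,b)\,q(a)\,\EE_a[F\,\Xi].
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the phase.} Let $\mathbf W$ be the planar Brownian loop measure of duration one, that is, the integral over $z\in\mathbb C$ of $(2\pi)^{-1}$ times the law of the bridge from $z$ to $z$. Then
\[ dP=4\sinh^2(\tfrac12)\,e^{-M/2}d\mathbf W . \]
For a planar Brownian motion $u=\sqrt{2\varrho}\,e^{i\theta}$, the skew product decomposition reads
\[ d\varrho=\sqrt{2\varrho}\,d\beta+dx,\qquad d\theta=|u|^{-1}d\beta', \]
with independent Brownian motions $\beta,\beta'$. Let $k_\ell(r,r')$ be the transition density of $\varrho$, and let $P^\ell_{r,r'}$ be its bridge laws. Put $\mathbf B_\ell=\int_0^\infty k_\ell(r,r)P^\ell_{r,r}\,dr$.

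Given $\varrho$ on $[0,1]$, the pair $(\theta(1)-\theta(0),\int|u|^2d\theta)$ is centered Gaussian, with variances $J=\int|u|^{-2}dx$ and $M$, and covariance $1$. Given also that the second variable equals $b$, the first has mean $b/M$ and variance $J-1/M$. Area measure on $\mathbb C$ is $d\varrho\,d\theta$. Summing over winding numbers, we obtain
\begin{equation}\label{phase}
\mathbf W(F;\Mom\in db)=\mathbf B_1\Big(F\,\frac{e^{-b^2/(2M)}}{\sqrt{2\pi M}}\,\Theta\big(\tfrac bM,J-\tfrac1M\big)\Big)\,db .
\end{equation}
Strictly speaking, this computation gives the analogue of \eqref{phase} for bridges with almost every pair of endpoints. It extends to equal endpoints because both sides are continuous in the endpoints, when tested against $e^{it\Mom}$ and bounded continuous functions of $\varrho$ supported where $\varrho$ is bounded away from $0$ and $\infty$.

\emph{Step 2: the modulus.} In the time $m=\int_0^x2\varrho$, the process $\varrho$ becomes a solution of \eqref{Bes} driven by a Brownian motion $W$, and $dx=dm/(2R)$. Let $G$ be a bounded continuous function of a path of finite duration, supported where the duration and the values of the path stay in a compact subset of $(0,\infty)$. We identify a path with its time change. For $\psi\in C_c(\R)$,
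\[
\iint E_r\big[G(\varrho|_{[0,\ell]})\psi(\varrho(\ell)-r)\big]dr\,d\ell
=\iint\EE\Big[G(R^r|_{[0,a]})\frac{\psi(R^r(a)-r)}{2R^r(a)}\Big]dr\,da .
\]
On the right, use Lemma \ref{LEM:per} to change variables from $r$ to $R^r(a)-r$. Then let $\psi$ tend to the Dirac mass at $0$. By bounded convergence and the weak continuity of the bridges,
\[
\int_0^\infty\mathbf B_\ell(G)\,d\ell=\int_0^\infty\EE\Big[\frac{G(R)\,\ind_{\{W(a)<0\}}}{2R(0)(1-e^{-2J})}\Big]da ,
\]
where $R$ is the solution with $R(a)=R(0)$. Its duration in the variable $x$ is $\ell=-W(a)$. Disintegrating in $\ell$ gives an identity for almost every $\ell$, and hence for every $\ell$ by Brownian scaling. For $\ell=1$ it reads
\[
\mathbf B_1(G)=\int_0^\infty\frac{e^{-1/(2a)}}{\sqrt{2\pi a}}\,\EE_a\Big[\frac{G}{2R(0)(1-e^{-2J})}\Big]da .
\]
If $G$ is translation invariant, we may average over the shifts of $W$. By \eqref{length}, this replaces $1/(2R(0))$ by $1/a$. Together with \eqref{phase}, this proves \eqref{rep} for almost every $(a,b)$.

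\emph{Step 3: all parameters.} Let $F$ be bounded and continuous on $C(\T)$, and suppose that it vanishes when
\[ \sigma'=\frac{\int(|u|^2-M)^2dx}{M^2\|u\|_{L^\infty}^2} \]
is smaller than some positive constant. The left side of \eqref{rep} is continuous in $(a,b)$ by Lemma \ref{LEM:cont}. On the right side, realize all the laws $\PP_a$ by rescaling one standard bridge. Continuous dependence for \eqref{Bes} and the strict monotonicity in Lemma \ref{LEM:per} show that $R$ is almost surely continuous in $a$ at any given $a$. Since $\sigma\ge\sigma'$, the product $F\Xi$ is bounded, locally uniformly in $(a,b)$. So the right side is continuous too, and \eqref{rep} holds for all $(a,b)$ and all such $F$. Neither side charges the constant moduli, and the general case follows.
\end{proof}

\subsection{Integrability of the Gibbs weight}\label{SUBSEC:int}

In this subsection $\kk>0$ is arbitrary, and
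\[ a_*=\frac\pi\kk,\qquad \delta=a_*-a,\qquad V=\frac{\kk^2}2\int_0^aR^2dm=\frac{\kk^2}8\int_\T|u|^6dx . \]
The quintic NLS corresponds to $\kk=2/\sqrt3$. We fix $a_0>0$ and assume $a_0\le a\le a_*$. Constants may depend on $\kk$ and $a_0$, but never on $b$. Define
\[ \TT(\ld)=q(a)\,\EE_a\big[e^V\Xi;\,2\max R>\ld\big]. \]
By Proposition \ref{PROP:rep},
\begin{equation}\label{Tdef}
f(a,b)\,E_{a,b}\big[e^V;\|u\|_{L^\infty}^2>\ld\big]=\gamma(a,b)\,\TT(\ld).
\end{equation}

\begin{proposition}\label{PROP:upper}
For $\ld\ge4a_*$, we have $\TT(\ld)\le C\ld^4e^{-\kk\ld/2-c\delta\ld^2}$.
\end{proposition}

The proof occupies the rest of this subsection. We compare $R$ with the reflected path
\[ H(m)=W(m)-\inf_{m'\le m}W(m'),\qquad\text{and set}\qquad D=R-H . \]
By \eqref{Bes}, $R(m)\ge W(m)-W(m')$ whenever $m'\le m$. By \eqref{length}, each interval $[m-a,m]$ contains a point at which $R\le a/2$. Integrating \eqref{Bes} from that point, we get
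\begin{equation}\label{Dbd}
0\le D\le1+a/2 .
\end{equation}
Let $[W]$ be the H\"older seminorm of order $\frac14$ of $W$, over distances at most $a$. If $R\ge2a$ at some point, then $R\ge a$ on an interval of length $c(1+[W])^{-4}$ to the right of it. So $\sigma\ge c(1+[W])^{-4}$ by \eqref{sigma}. Since $\Theta\le1+\sqrt{2\pi/\sigma}$ and $J\ge1/a$,
\begin{equation}\label{Xibd}
\Xi\le C(1+[W])^2\qquad\text{on }\{\max R\ge2a\}.
\end{equation}

We use the following standard facts; see \cite{BCP,PPY} and \cite[Chapter XII]{RY}. Shift invariant functionals have the same law under $\PP_a$ as under the first passage bridge, which is Brownian motion conditioned to reach $-1$ for the first time at time $a$. Given their lengths, the excursions of $H$ are independent Brownian excursions. A Brownian excursion of length $t$ is the norm of a three-dimensional Brownian bridge from $0$ to $0$. Under It\^o's measure, the length has density $(2\pi t^3)^{-1/2}$.

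Fix a small $0<w_0\le\min(1,a_*/4)$, to be chosen below. Call an excursion \emph{long} if its length exceeds $a_*-w_0$. There is at most one long excursion per period.

\medskip\noindent
$\bullet$ \textbf{Case 1:} there is no long excursion.
Choose $\kk'>\kk$ with $\kk'(a_*-w_0)<\pi$. Given the lengths $t_j$, the expectation of $\exp(\frac{\kk'^2}2\int_0^aH^2)$ is
\[ \prod_j\Big(\frac{\kk't_j}{\sin\kk't_j}\Big)^{3/2}\le e^{C\sum_jt_j}\le C . \]
By \eqref{Dbd}, the restriction of $e^V$ to this case is bounded in $L^r(\PP_a)$ for some $r>1$. Also, $\max R\le C(1+[W])$, and $[W]$ has Gaussian tails. By \eqref{Xibd} and H\"older's inequality, this case contributes $O(e^{-c\ld^2})$ to $\TT(\ld)$.

\medskip\noindent
$\bullet$ \textbf{Case 2:} there is a long excursion.
Shift it to $[0,2\tau]$, and let $w=a-2\tau\in(0,w_0-\delta)$. By the Palm formula for the excursion process, $q(a)\PP_a$ becomes It\^o's measure for this excursion, times $q(w)$, times an independent first passage bridge of duration $w$. The latter describes $W$ on $[-w,0]$, where it descends from $1$ to $0$. Its time reversal is a three-dimensional Bessel bridge. Thus
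\[ W(-m)=\Big|\frac mw\ee+\zeta(m)\Big|,\qquad0\le m\le w, \]
where $\zeta$ is a Brownian bridge in $\R^3$ from $0$ to $0$ and $\ee$ is a unit vector.

Under It\^o's measure, the length $2\tau$ and the midpoint value $h=H(\tau)$ have joint density $\pi^{-1}h^2\tau^{-3}e^{-h^2/\tau}$. Given these, the two halves of the excursion are norms of independent bridges in $\R^3$ from $0$ to $h\ee$. We absorb the factor $\exp(\frac{\kk^2}2\int_0^{2\tau}H^2)$ into this Gaussian law. By Mehler's formula, the density becomes
\[ \frac{h^2}\pi\Big(\frac{\kk}{\sin\kk\tau}\Big)^3e^{-\kk h^2\cot\kk\tau}, \]
and for $0\le m\le\tau$ we have
\[
H(m)=|h\phi(m)\ee+\eta^+(m)|,\qquad H(2\tau-m)=|h\phi(m)\ee+\eta^-(m)|,\qquad\phi(m)=\frac{\sin\kk m}{\sin\kk\tau}.
\]
Here $\eta^\pm$ are independent centered Gaussian processes. Their law is that of the Brownian bridge on $[0,\tau]$, reweighted by $\exp(\frac{\kk^2}2\int|\eta|^2)$. Since $\kk\tau\le\pi/2$, this weight is uniformly bounded in $L^2$.

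Put $N=\kk h$ and $\vartheta=\frac\pi2-\kk\tau=\frac\kk2(\delta+w)$, and let $\PP_{N,w}$ be the law just described. (The argument of Lemma \ref{LEM:per} defines $R$ under $\PP_{N,w}$ for almost every $w$, which is all we need.) The contribution of Case 2 to $\TT(\ld)$ is exactly $\int_0^\infty\Phi(N,\ld)\,dN$, where
\begin{equation}\label{Phi}
\Phi(N,\ld)=\int_0^{w_0-\delta}\frac{N^2e^{-N^2\tan(\vartheta)/\kk}}{\pi\cos^3\vartheta}\,q(w)\,\EE_{N,w}\big[e^U\Xi;\,2\max R>\ld\big]\,dw
\end{equation}
and
\begin{equation}\label{Udef}
U=\kk^2\int_0^{2\tau}HD\,dm+\frac{\kk^2}2\int_0^{2\tau}D^2dm+\frac{\kk^2}2\int_{-w}^0R^2dm .
\end{equation}

One random variable controls all the fluctuations:
\[
\Gamma=1+\sum_{\omega\in\{\eta^+,\eta^-,\zeta\}}\Big(\|\omega\|_{C^{1/4}}+\sup_m\frac{N|\omega(m)|}{(1+N^2m)^{2/3}}\Big),
\]
where the H\"older norm includes the supremum norm. We have
\begin{equation}\label{Fern}
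\EE_{N,w}\big[e^{c\Gamma^2}\big]\le C,
\end{equation}
with constants independent of $N$, $w$, and $w_0$. Indeed, for Brownian motion on $[0,\infty)$, the last supremum is finite and its law does not depend on $N$, so Fernique's theorem applies. The bound passes to bridges because $m(1+N^2m)^{-2/3}$ is increasing. It passes to $\eta^\pm$ by the Cauchy-Schwarz inequality.

The following pathwise estimate is the main point.

\begin{lemma}\label{LEM:key}
There is $C_0$, independent of $w_0$, such that the following hold on $\{\max R\ge2a\}$.
\begin{itemize}
\item[(i)] $e^U\Xi\le Cw^{-1/2}\exp\big(C_0(N+\Gamma+w\Gamma^2)\big)$.
\item[(ii)] If $A>1$ and $A^{-1}\le Nw\le A$, then
\[ ND(0)\le C_A\Gamma^{3/2},\qquad e^U\Xi\le(1+N)^2\exp\big(C_A\Gamma^{3/2}+C_0w\Gamma^2\big). \]
\end{itemize}
\end{lemma}

\begin{proof}
We have $H\le h+\Gamma$ on $[0,2\tau]$, and $H\le W\le1+\Gamma$ on $[-w,0]$. Also $[W]\le C(N+w^{-1/4}+\Gamma)$. So (i) follows from \eqref{Dbd}, \eqref{Xibd}, and \eqref{Udef}.

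In the proof of (ii), constants may depend on $A$. Choose $C_1$ large and then $C_2$ large. If $N<C_2\Gamma^{3/2}$, then (ii) follows from (i) and \eqref{Dbd}. We therefore assume $N\ge C_2\Gamma^{3/2}$, and put
\[ m_0=C_1\Gamma^3N^{-2}\le\tau . \]
Since $h\phi(m)\ge\frac2\pi Nm$, the definition of $\Gamma$ gives
\begin{equation}\label{Happrox}
\Big|\frac{H(m)}{h\phi(m)}-1\Big|+\Big|\frac{H(2\tau-m)}{h\phi(m)}-1\Big|\le\frac{C\Gamma}{(N^2m)^{1/3}}\le\frac12,\qquad m_0\le m\le\tau .
\end{equation}
Similarly, $W(-m)\ge m/(2w)$ for $m_0\le m\le w$.

On $[0,2\tau]$ we have $D'=1/(2R)\le1/(2D)$. Hence $D$ increases by at most $\sqrt m$ over any subinterval of length $m$. Using this near the two ends, and \eqref{Happrox} in between, we get
\begin{equation}\label{T1}
\int_0^{2\tau}\frac{dm}{2R}=D(2\tau)-D(0)\le\frac{C(\Gamma^{3/2}+\log N)}N\le\frac12 .
\end{equation}
By \eqref{length} and the Cauchy-Schwarz inequality, it follows that
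\begin{equation}\label{rest}
\int_{-w}^0\frac{dm}{2R}\ge\frac12,\qquad\min_{[-w,0]}R\le w,\qquad J\ge\frac1{4w}.
\end{equation}
In particular, $\Xi\le C$.

Let $y=w+\sqrt{m_0}$, and let $-m$ be the last time in $[-w,0]$ at which $R\le y$. By \eqref{Bes},
\[ D(0)=R(0)\le y-W(-m)+\frac m{2y}\le y+\frac{m_0}{2y}. \]
The second inequality holds because $W(-m)\ge m/(2y)$ when $m\ge m_0$, and $W(-m)\geq0$ in any case. This proves the bound on $D(0)$.

It remains to estimate $U$. Let
\[ g(m)=\kk^2h\int_0^m\phi=N\,\frac{1-\cos\kk m}{\sin\kk\tau}, \]
so that $g(m)\le CNm^2$ and $g(\tau)=N\tan(\kk\tau/2)\le N$. In the first term of \eqref{Udef}, replace $H(m)$ and $H(2\tau-m)$ by $h\phi(m)$, with error at most $\Gamma$, and integrate by parts. This gives
\begin{equation}\label{Usplit}
U=2g(\tau)D(\tau)+U_1+U_2,\qquad U_1=\int_0^\tau g(m)\Big(\frac1{2R(2\tau-m)}-\frac1{2R(m)}\Big)dm,
\end{equation}
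with $|U_2|\le C\Gamma D(2\tau)+C_0w\Gamma^2$. The interval $[0,m_0]$ contributes at most $2g(m_0)\sqrt{m_0}\le C\Gamma^{3/2}$ to $|U_1|$. On $[m_0,\tau]$, the integrand is $O(m)$ by \eqref{Happrox}. Finally,
\begin{equation}\label{logint}
\int_m^\tau\frac{N\,dm'}{h\phi(m')}=\sin(\kk\tau)\log\frac{\tan(\kk\tau/2)}{\tan(\kk m/2)},
\end{equation}
so \eqref{Happrox} gives
\[
2ND(\tau)\le2ND(0)+2N\sqrt{m_0}+\int_{m_0}^\tau\frac{N\,dm}{H(m)}\le2\log N+C\Gamma^{3/2}.
\]
Inserting these bounds into \eqref{Usplit} proves (ii).
\end{proof}

We can now finish the proof of Proposition \ref{PROP:upper}. By \eqref{Fern}, we may fix $w_0$ so small that $\EE_{N,w}[e^{4C_0w_0\Gamma^2}]\le C$. We also fix
\[ A=4(C_0+2),\qquad I_N=\Big[\frac1{AN},\frac AN\Big],\qquad N_\ld=\frac{\kk\ld}2 . \]
Since $\max R\le h+C\Gamma$, we have $\PP_{N,w}(2\max R>\ld)\le Ce^{-c(N_\ld-N)_+^2}$. Apply the Cauchy-Schwarz inequality to the expectation in \eqref{Phi}, and use $\tan(\vartheta)/\kk\ge(\delta+w)/2$. For $w\notin I_N$, use Lemma \ref{LEM:key}\,(i) and
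\[ \int_{w\notin I_N}w^{-1/2}q(w)e^{-N^2w/2}dw\le Ce^{-AN/4}. \]
These values of $w$ contribute at most
\begin{equation}\label{outside}
CN^2e^{-2N-\delta N^2/2-c(N_\ld-N)_+^2}
\end{equation}
to $\Phi(N,\ld)$. For $w\in I_N$, use Lemma \ref{LEM:key}\,(ii) and $\int_0^\infty q(w)e^{-N^2w/2}dw=e^{-N}$. Altogether,
\begin{equation}\label{Phibd}
\Phi(N,\ld)\le C(1+N)^4e^{-N-\delta N^2/2-c(N_\ld-N)_+^2}.
\end{equation}
Integrate over $N<N_\ld/2$ and $N\ge N_\ld/2$ separately, and add the contribution of Case 1. This proves Proposition \ref{PROP:upper}. \qed

\subsection{Divergence above the threshold and weak convergence}

Finiteness for $p<6$ is proved in \cite{OQ}. On $\{\|u\|_{L^\infty}^2\le\ld\}$, we have $V\le\kk^2a\ld^2/8$. So \eqref{Tdef} and Proposition \ref{PROP:upper} give $E_{a,b}[e^V]<\infty$ for $a\le\pi/\kk$. Taking $\kk=2\sqrt{r/3}$ proves the finiteness statements in (i) and (ii).

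For the converse, let $a>0$ be arbitrary. Under $\PP_a$, write
\[ W(m)=\xi\sin(\pi m/a)+W^\perp(m),\qquad 0\le m\le a, \]
where $\xi$ is independent of $W^\perp$ and has density proportional to $e^{-\pi^2\xi^2/(4a)}$. Restrict to the event $\{\|W^\perp\|_{L^\infty}\le2\}$, which has positive probability, and to large $\xi>0$. Then $R\ge\xi\sin(\pi m/a)-2$. Hence $\sigma$ is bounded below by \eqref{sigma}, and so is $\Xi$. Moreover,
\[ V\ge\tfrac14\kk^2a\,\xi^2-C\xi,\qquad\int_\T|u|^pdx=\int_0^a(2R)^{\frac p2-1}dm\ge c\,\xi^{\frac p2-1}. \]
By \eqref{rep}, $E_{a,b}[e^V]=\infty$ if $\kk a>\pi$, and $Z_{a,b}=\infty$ if $p>6$. This completes the proof of (i) and (ii).

For (iii), take $\kk=2/\sqrt3$, and let $F$ be bounded and continuous on $\mathcal X$. After multiplication by a continuous cutoff to the region $\|u\|_{L^\infty}^2\le2\ld$, equal to $1$ when $\|u\|_{L^\infty}^2\le\ld$, the function $Fe^V$ is bounded and continuous. By Proposition \ref{PROP:upper}, the resulting error in $E_{a,b}[Fe^V]$ tends to $0$ as $\ld\to\infty$, uniformly on compact subsets of $(0,a_*]\times\R$. Lemma \ref{LEM:cont} therefore shows that $E_{a,b}[Fe^V]$ is continuous there. Finally, $\mu_\eps$ is the average of the measures $\mu_{a',b'}$ over $A_\eps\times B_\eps$, with weight $f(a',b')Z_{a',b'}$. So it converges weakly to $\mu_{a,b}$. Theorem \ref{thm1} is proved.

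\section{Proof of Theorem \ref{thm2}: Global solutions and invariance}

As in \cite{OQ}, we deduce invariance from that of $\mu_\eps$. Two further points need attention: the flow is not globally defined on the level sets, and the solutions are too rough for conservation of momentum to be automatic. We use two known results for $p=6$.
\begin{itemize}
\item[(a)] Local well-posedness \cite{B1,B2}. For $s>0$ and $\Lambda\ge1$, data with $\|u_0\|_{H^s}\le\Lambda$ generate a solution for $|t|\le c\Lambda^{-\theta}$, where $\theta=\theta(s)$. It is unique in Bourgain's class, has $H^s$-norm at most $C\Lambda$, conserves the mass, and depends continuously on $u_0$.
\item[(b)] For $a\le a_*$, these solutions are $\rho_a$-almost surely global, and $\rho_a$ is invariant \cite[Corollary 1.6]{OST}.
\end{itemize}
Let $\mathcal S_t$ be the maximal flow on $H^s$. Take $A_\eps=(a-\eps,a-\eps/2)$ and $B_\eps=(b-\eps,b+\eps)$, with $\eps$ small.

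\begin{lemma}\label{LEM:inv}
The measure $\mu_\eps$ is invariant under $\mathcal S_t$.
\end{lemma}

\begin{proof}
Let $\rho$ be $\rho_a$ conditioned on $\{M\in A_\eps\}$. It is invariant by (a) and (b). It suffices to show that $\Mom(\mathcal S_tu_0)=\Mom(u_0)$ for $\rho$-almost every $u_0$. We use the commutator argument of Constantin-E-Titi \cite{CET}.

Let $\chi_K$ be a smooth even mollifier at scale $1/K$. Put $u_K=\chi_K*u$ and $\mathcal N(u)=|u|^4u$. Since $\operatorname{Re}\int\mathcal N(u_K)\partial_x\bar u_K=0$, we have
\[
\frac d{dt}\Mom(u_K)=-2\operatorname{Re}\int_\T\big(\chi_K*\mathcal N(u)-\mathcal N(u_K)\big)\partial_x\bar u_K\,dx .
\]
Fix $\frac13<\alpha<\frac12$, and expand $\mathcal N$ about $u_K(x)$. The linear term averages to zero, so the bracket is $O(K^{-2\alpha}\|u\|_{C^\alpha}^5)$. The right side is therefore $O(K^{1-3\alpha}\|u\|_{C^\alpha}^6)$.

The density of $\rho$ lies in $L^r(P)$ for some $r>1$. To see this, apply \eqref{Tdef} and Proposition \ref{PROP:upper} with a slightly larger $\kk$, and integrate over $A_\eps\times\R$. Hence $\|u\|_{C^\alpha}^6$ is $\rho$-integrable. By invariance, $\Mom(u_K(t))-\Mom(u_K(0))\to0$ in $L^1(\rho)$. On the other hand, $\Mom(u_K)\to\Mom(u)$ in $L^2(P)$, and hence in $\rho$-probability, both at time $0$ and at time $t$.
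\end{proof}

Proposition \ref{PROP:upper} and \eqref{Hs0} give, uniformly in small $\eps$,
\[
\mu_\eps(\|u\|_{H^s}>\Lambda)\le C\ld^4e^{-\ld/\sqrt3}+Ce^{a\ld^2/6-c\Lambda^{2/s}} .
\]
Taking for $\ld$ a small multiple of $\Lambda^{1/s}$, we obtain
\begin{equation}\label{Hs1}
\mu_\eps(\|u\|_{H^s}>\Lambda)\le Ce^{-c\Lambda^{1/s}} .
\end{equation}
If $a<a_*$, the weight is uniformly bounded in $L^r(P_\eps)$ for some $r>1$. H\"older's inequality and \eqref{Hs0} then give \eqref{Hs1} with $2/s$ in place of $1/s$.

For $T,\Lambda\ge1$, let $O_{T,\Lambda}$ be the set of data whose solution either fails to exist on $[-T,T]$ or has $H^s$-norm larger than $\Lambda$ at some time in this interval. By (a), its complement is closed in $H^s$. Following Bourgain \cite{B2}, divide $[-T,T]$ into $O(T\Lambda^\theta)$ intervals of local existence. Lemma \ref{LEM:inv} and \eqref{Hs1} yield
\[ \mu_\eps(O_{T,\Lambda})\le CT\Lambda^\theta e^{-c\Lambda^{1/s}} . \]
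Since $O_{T,\Lambda}$ is open, Theorem \ref{thm1}\,(iii) gives the same bound for $\mu_{a,b}$. Take $T=2^j$ and $\Lambda=(C'j)^s$ with $C'$ large, or $\Lambda=(C'j)^{s/2}$ if $a<a_*$. The Borel-Cantelli lemma gives almost sure global existence and the stated growth.

For fixed $t$, the map $\mathcal S_t$ is continuous on its domain, which is open and has full measure for $\mu_{a,b}$ and for every $\mu_\eps$. By the continuous mapping theorem,
\[ (\mathcal S_t)_*\mu_{a,b}=\lim_{\eps\to0}(\mathcal S_t)_*\mu_\eps=\lim_{\eps\to0}\mu_\eps=\mu_{a,b}. \]
Theorem \ref{thm2} is proved.

\section{Proof of Theorem \ref{thm3}: The exact tail at the threshold}

We return to the notation of Subsection \ref{SUBSEC:int}, and let $N\to\infty$ with $\delta=O(1/N)$. All limits are uniform in $b$. Define
\[ \QQ_N=\int_{I_N}e^{N-N^2w/2}q(w)\,\PP_{N,w}\,dw . \]
By Girsanov's theorem, under $\QQ_N$ the path $W$ on $[-w,0]$ is a Brownian motion with drift $-N$, run until it has descended by $1$, and restricted to the event $\{w\in I_N\}$. The total mass of $\QQ_N$ tends to $1$. By \eqref{Fern}, $\Gamma$ is tight, so \eqref{Happrox}, \eqref{T1}, \eqref{rest}, and \eqref{Usplit} hold with probability tending to $1$.

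We need the limit law of $N^{-2}e^U$. It is decided near $m=0$, on the scale $N^{-2}$. Equation \eqref{Bes} is invariant under $R\mapsto NR(\cdot/N^2)$. Accordingly, let $\hat W$ be a Brownian motion with drift $-1$, and let $\hat R$ be the solution of \eqref{Bes} driven by $\hat W$ and started at $0$. Let $t_\ell$ be the time at which $\hat W$ first reaches $-\ell$, and put $d_\ell=\hat R(t_\ell)$.

\begin{lemma}\label{LEM:d}
As $\ell\to\infty$, $d_\ell$ converges in law to a positive random variable $d$, all of whose exponential moments are finite. Under $\QQ_N$, $ND(0)$ converges in law to $d$.
\end{lemma}

\begin{proof}
Let $R'\le R$ be the solution on $[-w,0]$ with the same driving path as $R$, started from $0$ at time $-w$. By scaling, $NR'(0)$ has the law of $d_N$, up to the event $\{w\notin I_N\}$. The variables $d_\ell$ are positive, and they are stochastically increasing by the strong Markov property and comparison. By Lemma \ref{LEM:key}\,(ii), $NR'(0)\le C\Gamma^{3/2}$. So $d_\ell$ converges in law, and the limit has all exponential moments by \eqref{Fern} and Fatou's lemma.

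Integrating \eqref{Bes} from the last visit of $\hat R$ to $[0,1]$ shows that
\[ \sup_{m\le t_N}\hat R(m)\le1+2\sup_{m\le t_N}|\hat W(m)+m| . \]
Hence $\sup R'=O(N^{-1/2})$ in probability. Since $(R-R')'=-(R-R')/(2RR')$, the bounds \eqref{Dbd} and \eqref{rest} give
\[ 0\le R(0)-R'(0)\le C\exp\Big(-\frac1{2\sup R'}\Big). \]
Thus $N(D(0)-R'(0))\to0$ in probability.
\end{proof}

Let $X(m)=|m\ee+\beta(m)|$, where $\beta$ is a Brownian motion in $\R^3$ independent of $d$. Define $\hat D$ by
\[ \hat D'=\frac1{2(X+\hat D)},\qquad\hat D(0)=d . \]
Let $\hat\Gamma=1+\sup_m|\beta(m)|(1+m)^{-2/3}$, which has Gaussian tails. We have $\hat D(m)\le d+\sqrt m$. For $m\ge C\hat\Gamma^3$, we also have $|X(m)/m-1|\le2\hat\Gamma m^{-1/3}\le\frac12$. Therefore $2\hat D'(m)=m^{-1}+O(m^{-4/3})$ almost surely as $m\to\infty$. The limit
\[ Y=\lim_{m\to\infty}m^{-1}e^{2\hat D(m)} \]
exists and is positive, and
\begin{equation}\label{Ybd}
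e^{2\hat D(m)}\le(1+m)\exp\big(2d+C\hat\Gamma^{3/2}\big)\qquad\text{for all }m\ge0 .
\end{equation}

\begin{lemma}\label{LEM:limit}
Under $\QQ_N$, the variable $N^{-2}e^U\Xi$ is bounded in $L^2$ and converges in law to $2Y/\kk$. Moreover, $\max R-h\to0$ in probability.
\end{lemma}

\begin{proof}
The $L^2$ bound follows from Lemma \ref{LEM:key}\,(ii). By \eqref{rest}, $J\to\infty$, so $\Xi\to1$ uniformly in $b$. By \eqref{T1}, $D(2\tau)=O(N^{-1}\log N)$ in probability. In \eqref{Usplit}, we thus have $U_2\to0$. Also $U_1\to0$. Indeed, $g(m_0)\sqrt{m_0}\to0$, the integrand is $O(m)$ on $[m_0,\tau]$, and for fixed $m$ both $R(m)$ and $R(2\tau-m)$ equal $h\phi(m)+O(\Gamma)$. Since $g(\tau)=N+O(1)$, we conclude that
\[ U-2ND(\tau)\to0\qquad\text{in probability}. \]

Fix a large $K$, and work on the event $\{C_1\Gamma^3\le K\}$. For $K/N^2\le m\le\tau$, we have $D(m)\le D(0)+\sqrt m\le C\sqrt m$. So \eqref{Happrox} gives $R\ge h\phi/2$ and $|R/(h\phi)-1|\le C\Gamma(N^2m)^{-1/3}$ there. By \eqref{logint},
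\[
2ND(\tau)=2ND(K/N^2)+\log\frac{2N^2}{\kk K}+O(\Gamma K^{-1/3})+o(1).
\]
Each coordinate of $\eta^+$ has covariance
\[ \frac{\sin(\kk m)\sin(\kk(\tau-m'))}{\kk\sin\kk\tau},\qquad m\le m' . \]
Hence $NH(\cdot/N^2)$ converges in law to $X$ on $[0,K]$, uniformly in $w\in I_N$. Given $w$, it is independent of the variable $R'(0)$ from the proof of Lemma \ref{LEM:d}. By that lemma and continuous dependence for the equation $D'=1/(2(H+D))$, the variable $ND(K/N^2)$ converges in law to $\hat D(K)$. Letting $N\to\infty$ and then $K\to\infty$ proves the convergence to $2Y/\kk$.

Finally, $\max R\ge h$. On the long excursion, $H(m)\le h-ch|m-\tau|^2+\Gamma|m-\tau|^{1/4}$ and $D\le D(2\tau)$. On the rest of the period, $R\le C\Gamma$. This proves the last claim.
\end{proof}

\begin{lemma}\label{LEM:Y}
$\EE[Y]=2$.
\end{lemma}

\begin{proof}
The diffusion $\hat R$ is positive recurrent, with invariant density $4re^{-2r}$. Since $t_\ell/\ell\to1$ in $L^1$, for bounded continuous $G$ we have
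\begin{equation}\label{erg}
\frac1\ell\,\EE\int_0^{t_\ell}G(\hat R)\,dm\longrightarrow\int_0^\infty4re^{-2r}G(r)\,dr .
\end{equation}
We compute the same limit from the excursions of $\hat W$ above its running minimum.

For Brownian motion without drift, It\^o's measure, restricted to excursions still alive at time $m$ and to the path up to that time, has density $1/X(m)$ with respect to the three-dimensional Bessel process. The drift $-1$ multiplies this by $e^{-X(m)-m/2}$. The law of our process $X$ has density $e^{-m/2}\sinh X(m)/X(m)$ with respect to the same Bessel process; see \cite{RP}. So the excursion measure with drift $-1$ has density $2/(e^{2X(m)}-1)$ with respect to the law of $X$.

By the compensation formula, the left side of \eqref{erg} equals $\ell^{-1}\int_0^\ell\EE[\Psi(d_{\ell'})]\,d\ell'$, where
\[ \Psi(y)=\EE\int_0^\infty G(X+\hat D^y)\frac{2\,dm}{e^{2X}-1} \]
and $\hat D^y$ solves the equation for $\hat D$ with initial value $y$. For $G=1$, this integral equals $\EE[t_1]=1$. Thus $\Psi$ is bounded and continuous on $(0,\infty)$, and Lemma \ref{LEM:d} gives
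\[
\int_0^\infty4re^{-2r}G(r)\,dr=\EE\int_0^\infty G(X+\hat D)\frac{2\,dm}{e^{2X}-1}.
\]
By monotone convergence, this extends to $G(r)=e^{2r-r/k}$, $k\ge1$. Substituting $m=kz$, we find
\begin{equation}\label{two2}
2=\int_0^\infty\EE\bigg[\frac{e^{2\hat D(kz)}}k\,\frac{e^{-(X+\hat D)(kz)/k}}{1-e^{-2X(kz)}}\bigg]dz .
\end{equation}

For fixed $z>0$, the variable in brackets tends almost surely to $Yze^{-z}$ as $k\to\infty$. Considering the cases $kz\ge C\hat\Gamma^3$ and $kz<C\hat\Gamma^3$, we get $e^{-X(kz)/k}\le C\hat\Gamma^{12}(1+z)^{-4}$. Also $\|1/X(m)\|_{L^{5/2}}\le Cm^{-1/2}$, because $X(m)$ is the norm of a Gaussian vector in $\R^3$. By \eqref{Ybd} and H\"older's inequality, the variable in brackets has $L^2$-norm at most $C(1+z)^{-3}(1+z^{-1/2})$. We may therefore pass to the limit in \eqref{two2}, obtaining $2=\EE[Y]\int_0^\infty ze^{-z}dz$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
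Let $0\le\delta\le L/\ld$, and put $N=N_\ld+z$ with $z\ne0$ fixed. For $w\in I_N$, we have $\vartheta=O(1/N)$, so
\[ N^2\tan(\vartheta)/\kk=(\delta+w)N^2/2+O(1/N). \]
By \eqref{outside}, the other values of $w$ are negligible in \eqref{Phi}. Lemmas \ref{LEM:limit} and \ref{LEM:Y} now give
\[
\Phi(N,\ld)=\frac4{\pi\kk}N^4e^{-N-\delta N^2/2}\big(\ind_{\{z>0\}}+o(1)\big).
\]
By \eqref{Phibd}, the ratio of $\Phi(N_\ld+z,\ld)$ to $N_\ld^4e^{-N_\ld-\delta N_\ld^2/2}$ is bounded by a fixed integrable function of $z$. Case 1 contributes only $O(e^{-c\ld^2})$. We apply dominated convergence along sequences on which $\delta N_\ld$ converges, and obtain
\begin{equation}\label{Tasy}
\TT(\ld)=(1+o(1))\,\frac4{\pi\kk}\,\frac{N_\ld^4\,e^{-N_\ld-\delta N_\ld^2/2}}{1+\delta N_\ld},
\end{equation}
uniformly in $\delta$ and $b$. For $\kk=2/\sqrt3$, we have $N_\ld=\ld/\sqrt3$. The theorem follows from \eqref{Tdef}.
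\end{proof}

\begin{remark}\label{REM:cutoff}
Let $Z_*$ be the normalizing constant of the cutoff measure $\rho_{a_*}$, with $p=6$. Integrate \eqref{Tdef} over $b\in\R$ and $a=a_*-y/\ld^2\in[a_0,a_*]$. Proposition \ref{PROP:upper} provides a dominating function, and \eqref{Tasy} gives the limit. For small $a_0$, the masses below $a_0$ contribute $O(e^{-c\ld^2})$, because the weight restricted to them lies in $L^2(P)$ by \cite{B2}. Hence
\[
\rho_{a_*}\big(\|u\|_{L^\infty}^2>\ld\big)=(1+o(1))\,\frac{16\sinh^2(1/2)\,e^{-a_*/2}}{\sqrt3\,\pi Z_*}\,\ld^2e^{-\ld/\sqrt3}.
\]
\end{remark}

\end{document}
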